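\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{I}

\numberwithin{equation}{section}

\begin{document}

\title[Codimension of pmc surfaces in Sasakian space forms]
{A short proof of the reduction of codimension for pmc surfaces in Sasakian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fetcu and Rosenberg proved that a surface with non-zero parallel mean curvature vector in a Sasakian space form $N^{2n+1}(c)$, $c\neq 1$, is either integral and pseudo-umbilical or contained in $N^{11}(c)$. We give a short proof of this theorem. The proof also replaces $N^{11}(c)$ by $N^{9}(c)$, which is optimal.
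\end{abstract}

\subjclass[2020]{53C42, 53C25, 53A10}
\keywords{parallel mean curvature, Sasakian space forms, reduction of codimension}

\maketitle

\section{Introduction}

A surface is called a \emph{pmc surface} when its mean curvature vector $\vec H$ is parallel for the normal connection. In many homogeneous spaces such a surface, if not minimal, obeys a dichotomy: either $\vec H$ is an umbilical direction, or the surface is confined to a totally geodesic submanifold of small dimension.

For real space forms this goes back to S.-T.~Yau \cite{Y}. Versions of it were obtained by H.~Alencar, M.~do~Carmo and R.~Tribuzy \cite{AdCT} for the product of a space form with a line, by D.~Fetcu \cite{F} for complex space forms, and by M.~J.~Ferreira and R.~Tribuzy \cite{FT} for symmetric spaces. A Sasakian space form $N^{2n+1}(c)$ with $c\neq1$ is not locally symmetric, and this case was settled by D.~Fetcu and H.~Rosenberg \cite{FR}. Their main theorem is the following statement with $N^{11}(c)$ in place of $N^9(c)$.

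\begin{mainthm}
Let $\Sigma^2$ be a connected non-minimal pmc surface immersed in a Sasakian space form $N^{2n+1}(c)$, $c\neq1$. Then either
\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical and integral, and $n\geq3$; or
\item $\Sigma^2$ is not pseudo-umbilical and is contained in a totally geodesic Sasakian space form $N^{2m+1}(c)\subset N^{2n+1}(c)$ with $m\leq4$. In particular, it lies in $N^9(c)$, and hence in $N^{11}(c)$.
\end{enumerate}
\end{mainthm}

The only earlier proof known to us is that of \cite{FR}, and we keep its division into two cases. In the pseudo-umbilical case we also keep its starting point, the identity $R^N(X,Y)\vec H=0$ and the algebraic relations which follow from it. In a non-flat complex space form the same identity already forces the surface to be totally real (see N.~Sato \cite{S}, and \cite{F,FT}), but in the Sasakian setting one has to differentiate. This is the long part of \cite{FR}, where several components of the second fundamental form are determined and then substituted into a formula for $\nabla^NR^N$. We replace all of this by computing the divergence of the tangent part of $\varphi\vec H$ in two ways. Neither $\nabla^NR^N$ nor any individual component of the second fundamental form is needed.

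In the other case we combine the equations of Ricci and Codazzi, as is done in \cite{AdCT,F,FR}; the closest argument is that of \cite{FT}, where the normal part of $R^N(E_1,E_2)\vec H$ is also used. We apply them to nine explicit vector fields near a single point, and finish with a reflection of the ambient space. This makes it unnecessary to introduce Okumura's connection, to control the rank of a normal subbundle, or to invoke the reduction theorem of J.-H.~Eschenburg and R.~Tribuzy \cite{ET}. The dimension $9$ corresponds to the complex dimension $4$ found by H.~Bibi, B.-Y.~Chen, D.~Fetcu and C.~Oniciuc \cite[Theorem 5.5]{BCFO} for totally real pmc surfaces in complex space forms; no hypothesis of that kind is made here.

Section \ref{s:prelim} recalls the Sasakian space forms and their reflections. Section \ref{s:red} contains the proof of the theorem, followed by an example showing that $9$ cannot be lowered. Besides the standard formulas and models, the only result we quote is the analyticity of solutions of elliptic systems, which \cite{FR} also relies on.

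\section{Preliminaries}\label{s:prelim}

Let $(N^{2n+1},\varphi,\xi,\eta,\langle,\rangle)$ be a Sasakian manifold with Levi-Civita connection $\nabla^N$; our conventions are those of \cite{B}. Thus $\xi$ is a unit vector field, $\eta=\langle\xi,\cdot\rangle$, the tensor $\varphi$ is skew-symmetric with $\varphi\xi=0$, and
\begin{equation}\label{eq:alg}
\varphi^2U=-U+\eta(U)\xi,\qquad \langle\varphi U,\varphi V\rangle=\langle U,V\rangle-\eta(U)\eta(V),
\end{equation}
\begin{equation}\label{eq:sas}
\nabla^N_U\xi=-\varphi U,\qquad (\nabla^N_U\varphi)V=\langle U,V\rangle\xi-\eta(V)U.
\end{equation}
A submanifold is \emph{integral} if $\eta$ vanishes on its tangent bundle. When the $\varphi$-sectional curvature is a constant $c$, the curvature tensor is
\begin{align}\label{eq:curv}
R^N(U,V)W={}&\frac{c+3}{4}\big\{\langle W,V\rangle U-\langle W,U\rangle V\big\}\\\nonumber
&+\frac{c-1}{4}\big\{\eta(W)\eta(U)V-\eta(W)\eta(V)U\\\nonumber
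&\qquad+\langle W,U\rangle\eta(V)\xi-\langle W,V\rangle\eta(U)\xi\\\nonumber
&\qquad+\langle W,\varphi V\rangle\varphi U-\langle W,\varphi U\rangle\varphi V+2\langle U,\varphi V\rangle\varphi W\big\}.
\end{align}

As in \cite{FR}, the \emph{Sasakian space form} $N^{2n+1}(c)$ is the complete simply connected Sasakian manifold of constant $\varphi$-sectional curvature $c$. By S.~Tanno \cite{T}, it is one of the following real analytic models.
\begin{itemize}
\item For $c>-3$ it is the sphere $\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, with a $U(n+1)$-invariant deformation of the standard structure. We take $o=(1,0,\dots,0)$ as base point.
\item For $c\leq-3$ it is $B\times\mathbb R$, where $B$ is $\mathbb C^n$ or its unit ball, with the standard K\"ahler metric $G$ of holomorphic sectional curvature $c+3$. Here $\eta=dt+\omega$ and $\langle,\rangle=G+\eta\otimes\eta$, where $\omega$ is the $U(n)$-invariant primitive of the K\"ahler form obtained from the radial potential. (Another primitive gives the same structure after a change of the coordinate $t$.) We take $o=(0,0)$.
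\end{itemize}

In both cases the automorphisms act transitively. For the sphere this is clear. In the second case, a holomorphic isometry $g$ of $B$ lifts to the automorphisms $(z,t)\mapsto(g(z),t+u(z))$, where $u$ is any function with $du=\omega-g^*\omega$. Moreover, $U(n)$ fixes $o$ and acts in the standard way on $\xi_o^\perp\cong\mathbb C^n$.

\begin{lemma}\label{lem:refl}
Let $q\in N^{2n+1}(c)$ and let $P\subset T_qN$ be a $\varphi$-invariant subspace of dimension $2m+1$ containing $\xi$. There is an analytic isometry $\rho$ that fixes $q$, whose differential fixes each vector of $P$, and whose fixed point set is a totally geodesic $N^{2m+1}(c)$.
\end{lemma}

\begin{proof}
After applying an automorphism, we may assume that $q=o$ and $P=\mathbb R\xi\oplus(\mathbb C^m\times\{0\})$. Let $\rho\in U(n)$ change the sign of the last $n-m$ complex coordinates. Its fixed point set is the model $N^{2m+1}(c)$, and the fixed point set of an isometry is totally geodesic.
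\end{proof}

\section{Reduction of codimension}\label{s:red}

Let $F:\Sigma^2\to N^{2n+1}(c)$ be an isometric immersion of a connected surface, with Levi-Civita connection $\nabla$, second fundamental form $\sigma$, shape operator $A$ and mean curvature vector $\vec H=\frac12\trace\sigma$. The letters $X,Y,Z$ denote tangent vector fields, $\{E_1,E_2\}$ is a local orthonormal tangent frame, and $\top$, $\perp$ indicate tangent and normal parts. We assume that $\Sigma^2$ is pmc and non-minimal, so that
\begin{equation}\label{eq:pmc}
\nabla^N_X\vec H=-A_{\vec H}X
\end{equation}
and $h=|\vec H|^2$ is a positive constant. The surface is \emph{pseudo-umbilical} if $A_{\vec H}=h\id$ everywhere. We use the equations of Codazzi and Ricci in the form
\begin{align}
(R^N(X,Y)Z)^\perp&=(\nabla^\perp_X\sigma)(Y,Z)-(\nabla^\perp_Y\sigma)(X,Z),\label{eq:codazzi}\\
(R^N(X,Y)\vec H)^\perp&=\sigma(A_{\vec H}X,Y)-\sigma(X,A_{\vec H}Y).\label{eq:ricci}
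\end{align}

The next fact is well known, and we include the reason for completeness.

\begin{lemma}\label{lem:analytic}
The immersion $F$ is real analytic in isothermal coordinates.
\end{lemma}

\begin{proof}
Use isothermal coordinates on $\Sigma^2$ and an analytic chart of $N$, and put $\Delta_0=\partial_1^2+\partial_2^2$. Then $\vec H$ equals $\Delta_0F/(2|\partial_1F|^2)$ plus an analytic function of $(F,DF)$, and $A_{\vec H}\partial_j$ is an analytic function of $(F,DF,D^2F)$. So \eqref{eq:pmc} expresses each $\partial_j\Delta_0F$ as an analytic function of $(F,DF,D^2F)$. Differentiating once more gives a system $\Delta_0^2F=\Phi(F,DF,D^2F,D^3F)$ with $\Phi$ analytic. By Morrey's theorem \cite{M}, smooth solutions of an analytic elliptic system are analytic.
\end{proof}

\subsection{The case where $\vec H$ is umbilical}

\begin{proposition}\label{prop:umb}
If $c\neq1$ and $\Sigma^2$ is pseudo-umbilical, then $\Sigma^2$ is integral and $n\geq3$.
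\end{proposition}

\begin{proof}
The statement is local. Let $J$ be the rotation of $T\Sigma^2$ with $JE_1=E_2$, $JE_2=-E_1$, and set
$$
T=\xi^\top,\qquad S=(\varphi\vec H)^\top,\qquad f=\eta(\vec H),\qquad \tau=\langle\varphi E_1,E_2\rangle,
$$
so that $(\varphi X)^\top=\tau JX$. We must show that $T=0$.

By hypothesis $\nabla^N_X\vec H=-hX$. Hence $R^N(E_1,E_2)\vec H=0$, which by \eqref{eq:curv} and $c\neq1$ reads
\begin{equation}\label{eq:key}
fJT+\varphi JS-2\tau\varphi\vec H=0.
\end{equation}
Also, \eqref{eq:sas} gives $Xf=\langle S-hT,X\rangle$ and $\nabla^N_X(\varphi\vec H)=-h\varphi X-fX$. For any vector field $V$ along $F$ we have
$$
\langle\nabla_XV^\top,Y\rangle=\langle\nabla^N_XV,Y\rangle+\langle V,\sigma(X,Y)\rangle.
$$
Take the trace of this identity for $V=\xi$ and $V=\varphi\vec H$, and its skew-symmetric part for $V=\xi$. Since $\Div(JT)=\langle\nabla_{E_2}T,E_1\rangle-\langle\nabla_{E_1}T,E_2\rangle$, we obtain
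\begin{equation}\label{eq:div}
\grad f=S-hT,\quad \Div T=2f,\quad \Div S=-2f,\quad \Div(JT)=2\tau.
\end{equation}

Suppose that $r=|T|^2>0$ on some open set, and put $W=JT$. As $\eta(W)=0$, the inner product of \eqref{eq:key} with $\varphi W$ is $\langle S,T\rangle=0$. Thus $S=\lambda W$ for a smooth function $\lambda$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
fW-\lambda\varphi T-2\tau\varphi\vec H=0.
\end{equation}
By \eqref{eq:alg}, the Gram matrix of $W,\varphi T,\varphi\vec H$ is
$$
\begin{pmatrix} r&\tau r&\lambda r\\ \tau r&r(1-r)&-fr\\ \lambda r&-fr&h-f^2\end{pmatrix},
$$
so the inner products of \eqref{eq:key2} with these three vectors give
\begin{equation}\label{eq:three}
f=3\lambda\tau,\qquad \lambda(1-r)=3\tau f,\qquad \lambda rf=\tau(h-f^2).
\end{equation}
Since $\grad f=\lambda W-hT\neq0$, we may shrink the open set so that $f\neq0$ on it, and then $\lambda\neq0$ as well. Substituting $\tau=f/(3\lambda)$ in the last two equations of \eqref{eq:three} yields $\lambda^2(1-r)=f^2$ and $3\lambda^2r=h-f^2$. Therefore
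$$
3\lambda^2=h+2f^2.
$$
Differentiate this along $W$. As $Wf=\lambda r$, we get $W\lambda=\frac23fr$, and so, by \eqref{eq:div},
$$
-2f=\Div(\lambda W)=W\lambda+2\lambda\tau=\tfrac23f(r+1).
$$
This says that $r=-4$, which is absurd.

Hence $T=0$, that is, $\Sigma^2$ is integral. Now \eqref{eq:div} gives $f=0$, $\tau=0$ and $S=0$. It follows that the seven vectors $\xi,E_1,E_2,\vec H,\varphi E_1,\varphi E_2,\varphi\vec H$ are non-zero and mutually orthogonal, so $n\geq3$.
\end{proof}

\subsection{The case where $\vec H$ is not umbilical}

\begin{proposition}\label{prop:nonumb}
If $A_{\vec H}\neq h\id$ at some point $p$, then $F(\Sigma^2)$ is contained in a totally geodesic $N^{2m+1}(c)$ with $m\leq4$.
\end{proposition}

\begin{proof}
Near $p$, choose the frame so that $A_{\vec H}E_i=\mu_iE_i$ with $\mu_1\neq\mu_2$, and write $\sigma_{ij}=\sigma(E_i,E_j)$. Let $\mathcal L$ be the set of all linear combinations, with smooth coefficients, of the nine vector fields
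$$
\xi,\quad E_1,\quad E_2,\quad \vec H,\quad \varphi E_1,\quad \varphi E_2,\quad \varphi\vec H,\quad \sigma_{11},\quad \varphi\sigma_{11},
$$
and let $\mathcal L_0$ be the set of combinations of the first seven. We do not assume these fields to be independent. By \eqref{eq:alg}, $\varphi\mathcal L\subset\mathcal L$. By \eqref{eq:curv}, the fields $R^N(X,Y)Z$ and $R^N(X,Y)\vec H$ belong to $\mathcal L_0$, and hence so do their normal parts. The Ricci equation \eqref{eq:ricci} gives
$$
(\mu_1-\mu_2)\sigma_{12}=(R^N(E_1,E_2)\vec H)^\perp,
$$
so $\sigma_{12}\in\mathcal L_0$. As $\sigma_{22}=2\vec H-\sigma_{11}$, every $\sigma(X,Y)$ belongs to $\mathcal L$.

We claim that $\mathcal L$ is closed under covariant differentiation. Put
$$
\mathcal L'=\{V\in\mathcal L:\nabla^N_XV\in\mathcal L\text{ for all }X\}.
$$
This set is closed under linear combinations with smooth coefficients and, by \eqref{eq:sas}, under $\varphi$. It contains $\xi$, $E_1$, $E_2$ and $\vec H$, by \eqref{eq:sas}, the Gauss formula and \eqref{eq:pmc}. So it contains $\mathcal L_0$, and in particular $\sigma_{12}$. Modulo $\mathcal L$, the Codazzi equation \eqref{eq:codazzi} now gives
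$$
\nabla^N_{E_2}\sigma_{11}\equiv\nabla^N_{E_1}\sigma_{12}\equiv0,\qquad
\nabla^N_{E_1}\sigma_{11}\equiv-\nabla^N_{E_1}\sigma_{22}\equiv-\nabla^N_{E_2}\sigma_{12}\equiv0.
$$
Thus $\sigma_{11}\in\mathcal L'$, and $\mathcal L'=\mathcal L$ as claimed.

The values at $p$ of the fields in $\mathcal L$ form a $\varphi$-invariant subspace $P\subset T_{F(p)}N$ containing $\xi$, of dimension $2m+1\leq9$. Let $\rho$ be the isometry given by Lemma \ref{lem:refl}. By the claim, in isothermal coordinates every iterated derivative
$$
\nabla^N_{\partial_{i_1}}\cdots\nabla^N_{\partial_{i_{k-1}}}\partial_{i_k}F
$$
belongs to $\mathcal L$, so its value at $p$ is fixed by $d\rho$. Since $\rho$ is an isometry, $F$ and $\rho\circ F$ have the same value and the same iterated covariant derivatives at $p$. In a chart, such a derivative is $\partial_{i_1}\cdots\partial_{i_k}F$ plus an expression in $F$ and its derivatives of order less than $k$. By induction on $k$, the two maps have the same Taylor series at $p$. They are analytic by Lemma \ref{lem:analytic} and $\Sigma^2$ is connected, so $\rho\circ F=F$. Thus $F(\Sigma^2)$ lies in the fixed point set $N^{2m+1}(c)$ of $\rho$.
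\end{proof}

Propositions \ref{prop:umb} and \ref{prop:nonumb}, together with the standard inclusions $N^{2m+1}(c)\subset N^9(c)\subset N^{11}(c)$ of the models, prove the theorem.

\begin{theorem}\label{thm:main}
Let $\Sigma^2$ be a connected non-minimal pmc surface immersed in a Sasakian space form $N^{2n+1}(c)$, $c\neq1$. Then either
\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical and integral, and $n\geq3$; or
\item $\Sigma^2$ is not pseudo-umbilical and is contained in a totally geodesic Sasakian space form $N^{2m+1}(c)\subset N^{2n+1}(c)$ with $m\leq4$. In particular, it lies in $N^9(c)$, and hence in $N^{11}(c)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $m\leq4$ is optimal for every $c$. Complex conjugation, combined with $t\mapsto-t$ when $c\leq-3$, is an isometry of $N^9(c)$ that reverses $\eta$ and $\varphi$. Its fixed point set $M^4$ is therefore totally geodesic and integral, with $\varphi TM^4\perp TM^4$, and by \eqref{eq:curv} it has constant curvature $(c+3)/4$.

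In a small geodesic sphere $\mathbb S^3\subset M^4$, of principal curvature $\kappa\neq0$, take a product of two circles of different radii. Its principal curvatures $k_1,k_2$ in $\mathbb S^3$ are constant, with $k_1\neq\pm k_2$. In a principal frame, its second fundamental form in $N^9(c)$ is
$$
\sigma_{12}=0,\qquad \sigma_{ii}=k_i\nu_1+\kappa\nu_2,
$$
where $\nu_1,\nu_2$ are parallel orthonormal normal fields tangent to $M^4$. This torus is pmc and non-minimal, and the eigenvalues of $A_{\vec H}$ differ by $(k_1^2-k_2^2)/2\neq0$. The vectors $E_1,E_2,\sigma_{11},\sigma_{22}$ span the tangent space of $M^4$. Hence a totally geodesic $N^{2m+1}(c)$ containing the torus is tangent, along it, to $TM^4\oplus\varphi TM^4\oplus\mathbb R\xi$, which forces $m=4$.
\end{remark}

\end{document}
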